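\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\tr}{tr}

\title[Sum formulas for interpolated multiple zeta values]
{Short proofs of the sum formulas for interpolated multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{interpolated multiple zeta values, sum formula, cyclic sum formula}
\subjclass[2020]{Primary 11M32}

\begin{document}

\begin{abstract}
We prove Yamamoto's sum formula for interpolated multiple zeta values
by summing one positive double series by rows and by columns.
We also derive his cyclic sum formula from the vanishing of the trace
of a commutator. Neither proof assumes any relation among multiple zeta values.
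\end{abstract}

\maketitle

\section{Introduction}
Let $k_1,\ldots,k_n$ be positive integers with $k_1\geq 2$.
Starting from the multiple zeta values (MZVs)
\[\zeta(k_1,\ldots,k_n)=\sum_{m_1>\cdots>m_n>0}
\frac{1}{m_1^{k_1}\cdots m_n^{k_n}},\]
Yamamoto \cite{Y} defined the polynomials
\begin{equation}\label{eq:def}
\zeta^t(k_1,\ldots,k_n)=\sum_{\mathbf{p}}t^{\sigma(\mathbf{p})}\zeta(\mathbf{p}).
\end{equation}
The sum is over the $2^{n-1}$ indices $\mathbf{p}$ obtained from
$(k_1,\ldots,k_n)$ by changing some of the commas into plus signs,
and $\sigma(\mathbf{p})$ counts the changes.
The value at $t=0$ is the MZV, and the value at $t=1$ is
the multiple zeta-star value.

For $k>n\geq 1$, write
\[S_{k,n}=\sum_{\substack{k_1\geq 2,\ k_2,\ldots,k_n\geq 1\\ k_1+\cdots+k_n=k}}
\zeta^t(k_1,\ldots,k_n).\]
The classical sum formula of Granville \cite{G} and Zagier says that
$S_{k,n}=\zeta(k)$ when $t=0$. Its known proofs use, for example,
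partial fractions in $n$ variables (\cite{G}, see also \cite{B}),
iterated integrals (Zagier and Ochiai; see \cite{I} for Ochiai's method),
the hypergeometric equation \cite{OZ}, or the cyclic sum formula \cite{HO}.
The simplest one we know is due to Seki and Yamamoto \cite[Remark 2.4]{SY},
who join the two sides by a chain of auxiliary multiple series,
the connected sums.

Our main purpose is to give a short proof of the formula for general $t$:

\begin{thm}[{\cite[Theorem 1.1]{Y}}]\label{thm:SF}
If $k>n\geq 1$, then, as polynomials in $t$,
\begin{equation}\label{eq:SF}
S_{k,n}=\Biggl(\sum_{j=0}^{n-1}\binom{k-1}{j}t^j(1-t)^{n-1-j}\Biggr)\zeta(k).
\end{equation}
\end{thm}

In \cite{Y} and \cite[Appendix A]{LQ}, this theorem is reduced to
the classical sum formula, which is then quoted.
In \cite{L} and \cite{HMO}, it is deduced from relations of Ohno type.
Li and Qin \cite[Section 3]{LQ} proved it directly, by computing
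a generating function with the help of a differential equation and
a connection formula for hypergeometric functions.

We evaluate the same generating function of the $S_{k,n}$ by exhibiting
a double series whose rows and columns both telescope.
This one series serves for all $k$ and $n$,
and the parameter $t$ only shifts one of its variables.
The case $t=0$ is therefore proved along with the others,
and no integrals, special functions or connected sums are needed.

\bigskip

Section 2 rewrites \eqref{eq:def} as a single multiple series,
and Section 3 contains the proof of Theorem \ref{thm:SF}.
In Section 4, which is independent of Section 3, we give a direct proof of
the other family of linear relations established in \cite{Y},
the cyclic sum formula (Theorem \ref{thm:CSF}).

\section{Series expression for $\zeta^t$}
For $\bm=(m_1,\ldots,m_n)$, let $e(\bm)$ be the number of $i<n$
with $m_i=m_{i+1}$. Then
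\begin{equation}\label{eq:series}
\zeta^t(k_1,\ldots,k_n)=\sum_{m_1\geq\cdots\geq m_n>0}
\frac{t^{e(\bm)}}{m_1^{k_1}\cdots m_n^{k_n}},
\end{equation}
because sorting the terms by the positions of the equalities gives back
\eqref{eq:def}. The identities to be proved are polynomial in $t$,
so we may fix a real number $t$ with $0<t<1$ from now on.

\section{Sum formula}
All infinite series in this section have positive terms,
so they can be summed in any order.

\begin{lem}\label{lem:double}
For $0<u<1$ and $0<y<1$, we have
\begin{equation}\label{eq:double}
\sum_{m=1}^\infty\frac{1}{m(m-u)}\prod_{j=1}^{m-1}\Bigl(1+\frac{y}{j-u}\Bigr)
=\sum_{r=1}^\infty\frac{1}{(r-u)(r-y)}.
\end{equation}
\end{lem}
\begin{proof}
For $m,r\geq 1$, put
\[B(m,r)=\frac{1}{r-u}\prod_{j=1}^{m-1}\frac{j+y-u}{j+r-u}>0.\]
Then
\[\frac{B(m,r+1)}{B(m,r)}=1-\frac{m}{m+r-u},\qquad
\frac{B(m+1,r)}{B(m,r)}=1-\frac{r-y}{m+r-u}.\]
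Since the harmonic series diverges, these ratios show that $B(m,r)\to 0$
when either variable tends to infinity and the other is fixed.
They also give
\[\frac{B(m,r)-B(m,r+1)}{m}=\frac{B(m,r)}{m+r-u}
=\frac{B(m,r)-B(m+1,r)}{r-y}.\]
Sum this over all $m,r\geq 1$.
The left side telescopes in $r$ and the right side in $m$, so
\[\sum_{m=1}^\infty\frac{B(m,1)}{m}=\sum_{r=1}^\infty\frac{B(1,r)}{r-y}.\]
This is \eqref{eq:double}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SF}]
Let $x,y>0$ with $x+y<1$, and put $u=x+ty$.
Using \eqref{eq:series} and summing the geometric series in each $k_i$, we get
\[F:=\sum_{k>n\geq 1}S_{k,n}x^{k-n-1}y^{n-1}
=\sum_{n\geq 1}\ \sum_{m_1\geq\cdots\geq m_n>0}
\frac{t^{e(\bm)}}{m_1y}\prod_{i=1}^n\frac{y}{m_i-x}.\]
A weakly decreasing sequence is determined by the multiplicities of its values.
A value $j$ of multiplicity $c\geq 1$ contributes the factor
$t^{c-1}y^c/(j-x)^c$, and the sum of these factors over $c\geq 1$ is $y/(j-u)$.
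The largest value $m=m_1$ must occur, while each $j<m$ may be absent.
Hence
\[F=\sum_{m=1}^\infty\frac{1}{my}\cdot\frac{y}{m-u}
\prod_{j=1}^{m-1}\Bigl(1+\frac{y}{j-u}\Bigr),\]
and Lemma \ref{lem:double} yields
\begin{equation}\label{eq:GF}
F=\sum_{r=1}^\infty\frac{1}{(r-u)(r-y)}
=\sum_{k=2}^\infty\zeta(k)\sum_{i=0}^{k-2}(x+ty)^iy^{k-2-i}.
\end{equation}

It remains to read off the coefficients of these convergent power series
in $x$ and $y$. Take the homogeneous parts of degree $k-2$ and then set $y=1$:
\[\sum_{n=1}^{k-1}S_{k,n}x^{k-n-1}=\zeta(k)\,\frac{(x+t)^{k-1}-1}{x-(1-t)}.\]
Clearing the denominator and comparing the coefficients of $x^{k-n}$, we find
\[S_{k,n}=(1-t)S_{k,n-1}+\binom{k-1}{n-1}t^{n-1}\zeta(k)\qquad(1\leq n<k),\]
where $S_{k,0}=0$. Iterating this gives \eqref{eq:SF}.
\end{proof}

\begin{rem}
The generating series in $x$ goes back to Granville \cite{G}.
The identity \eqref{eq:GF} is known from \cite{OZ} for $t=0$ and from
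\cite{LQ} in general, and the two sides of \eqref{eq:double} are special cases
of the expressions in \cite[Proposition 3.2 and Theorem 3.5]{LQ}.
Our contribution is the proof by the array $B(m,r)$.

The closest earlier argument is that of \cite{SY}.
In fact, with $f(m)=\prod_{j=1}^m(j-u)$, the quotient $B(m,r)/B(m,1)$
equals $f(m)f(r-1)/f(m+r-1)$, which is the connector used there.
In \cite{SY} it is placed inside an $(n+1)$-step chain of multiple series;
with the variable $y$ built into $B$, a single interchange of summations
replaces that chain.
Telescoping in two directions is the principle of
Wilf--Zeilberger pairs \cite{WZ};
see \cite{AC} for other applications of creative telescoping to MZVs.
\end{rem}

\section{Cyclic sum formula}
The next theorem is due to Hoffman and Ohno \cite{HO} for $t=0$,
and to Ohno and Wakabayashi \cite{OW} for $t=1$
(see \cite{HS} for a recent generalization of the former case).
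Yamamoto obtained it for all $t$ by reduction to $t=0$,
and Tanaka and Wakabayashi \cite{TW} derived it from Kawashima's relations.

\begin{thm}[{\cite[Theorem 5.4]{Y}}]\label{thm:CSF}
Suppose that $n\geq 1$ and that $k_1,\ldots,k_n$ are positive integers
whose sum $k$ exceeds $n$. Then
\begin{equation}\label{eq:CSF}
\begin{split}
&\sum_{l=1}^n\sum_{j=1}^{k_l-1}
\zeta^t(k_l+1-j,k_{l+1},\ldots,k_n,k_1,\ldots,k_{l-1},j)\\
&=(1-t)\sum_{l=1}^n\zeta^t(k_l+1,k_{l+1},\ldots,k_n,k_1,\ldots,k_{l-1})
+t^nk\zeta(k+1).
\end{split}
\end{equation}
\end{thm}

Fix $N\geq 1$. Let $\zeta^t_N$ denote the series \eqref{eq:series}
restricted to $m_1\leq N$, and put $\zeta_N(s)=\sum_{m=1}^Nm^{-s}$,
$H_N=\zeta_N(1)$ and $H_0=0$.
We use $N\times N$ matrices.
Let $D=\mathrm{diag}(1,\frac12,\ldots,\frac1N)$,
let $J$ have all entries equal to $1$, and let $W$ have entries
$1$ below the diagonal, $t$ on it, and $0$ above it. Put
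\[X_s=WD^s,\qquad Y_s=JD^s\qquad(s\geq 1).\]
Writing out the traces, we see that
\begin{equation}\label{eq:trace}
\begin{split}
\tr(Y_{s_1}X_{s_2}\cdots X_{s_p})&=\zeta^t_N(s_1,\ldots,s_p),\\
\tr(X_{s_1}X_{s_2}\cdots X_{s_p})&=t^p\zeta_N(s_1+\cdots+s_p).
\end{split}
\end{equation}
In the second line, the cyclic inequalities $m_1\geq\cdots\geq m_p\geq m_1$
force all the summation variables to coincide.
Finally, define matrices $C$ and $E$ by
\[C_{ab}=\frac{1}{b-a}\quad(a\neq b),\qquad C_{aa}=0,\qquad
E_{ab}=H_N-H_{N-a},\]
and write $[P,Q]=PQ-QP$.

\begin{lem}\label{lem:comm}
For $s\geq 1$, we have
\[[C-Y_1,X_s]=(1-t)Y_{s+1}+sX_{s+1}-\sum_{j=1}^{s-1}X_jY_{s+1-j}-ED^s.\]
\end{lem}
\begin{proof}
The diagonal of $[C,D^s]$ vanishes, and for $a\neq b$ its $(a,b)$ entry is
$(b^{-s}-a^{-s})/(b-a)=-\sum_{j=1}^sa^{-j}b^{-(s+1-j)}$. Thus
\[[C,D^s]=sD^{s+1}-\sum_{j=1}^sD^jJD^{s+1-j}.\]
The diagonal part of $W$ is scalar and so commutes with $C$. Hence
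\[[C,W]_{ab}=\sum_{\substack{b-a<d\leq N-a\\ d\neq 0}}\frac1d
-\sum_{\substack{b-a<d\leq b-1\\ d\neq 0}}\frac1d=H_{N-a}-H_{b-1}.\]
As $(Y_1W)_{ab}=H_N-H_b+t/b$, this says that
\[[C,W]=Y_1W+(1-t)Y_1-E.\]
Substituting into $[C,X_s]=[C,W]D^s+W[C,D^s]$, we get
\[[C,X_s]=Y_1X_s+(1-t)Y_{s+1}-ED^s+sX_{s+1}-\sum_{j=1}^sX_jY_{s+1-j}.\]
Now subtract $[Y_1,X_s]=Y_1X_s-X_sY_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CSF}]
Put $M_l=X_{k_{l+1}}\cdots X_{k_n}X_{k_1}\cdots X_{k_{l-1}}$
(the identity matrix if $n=1$).
The Leibniz rule and the cyclic invariance of the trace give
\[0=\tr[C-Y_1,X_{k_1}\cdots X_{k_n}]
=\sum_{l=1}^n\tr\bigl([C-Y_1,X_{k_l}]M_l\bigr).\]
Insert Lemma \ref{lem:comm} and apply \eqref{eq:trace}, after moving the factor
$X_j$ to the end of the trace.
We find that the right side of \eqref{eq:CSF} minus the left side,
with all series truncated at $N$, equals
\[\sum_{l=1}^n\tr(ED^{k_l}M_l)
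=\sum_{l=1}^n\ \sum_{N\geq m_1\geq\cdots\geq m_n>0}
\frac{t^{e(\bm)}(H_N-H_{N-m_n})}
{m_1^{k_l}m_2^{k_{l+1}}\cdots m_n^{k_{l+n-1}}},\]
where the subscripts of the $k_i$ are read modulo $n$.
Since some $k_i\geq 2$, each denominator is at least $(m_1\cdots m_n)m_n$.
Moreover $(H_N-H_{N-m})/m\leq H_N/N$ for $1\leq m\leq N$,
because the left side is the mean of the $m$ smallest terms of $H_N$.
The difference therefore lies between $0$ and $nH_N^{n+1}/N$.
Letting $N\to\infty$ proves \eqref{eq:CSF}.
\end{proof}

\begin{rem}
The kernel $1/(b-a)$ and its partial fraction expansion come from Ohno's proof
of the case $t=0$ in \cite{HO}; see also \cite{OW} and \cite[Section 7]{S}.
A formulation in terms of cyclic derivatives also appears in \cite{HO}.
The finite matrices replace the auxiliary infinite series of those proofs.
They also show why general $t$ costs nothing extra:
changing $t$ adds a scalar matrix to $W$, which leaves $[C,W]$ unchanged.
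\end{rem}

\begin{thebibliography}{HMO}

\bibitem[AC]{AC}
K.~C.~Au and S.~Charlton,
Creative telescoping and generating functions of multiple zeta values,
arXiv:2404.16199.

\bibitem[B]{B}
D.~M.~Bradley,
On the sum formula for multiple $q$-zeta values,
Rocky Mountain J. Math. \textbf{37} (2007), 1427--1434.

\bibitem[G]{G}
A.~Granville,
A decomposition of Riemann's zeta-function,
in \textit{Analytic Number Theory}, London Math. Soc. Lecture Note Ser.
\textbf{247}, Cambridge Univ. Press, 1997, 95--101.

\bibitem[HMO]{HMO}
M.~Hirose, H.~Murahara and M.~Ono,
Ohno-type relation for interpolated multiple zeta values,
arXiv:2103.14851.

\bibitem[HS]{HS}
M.~Hirose and N.~Sato,
The sandwiched cyclic sum formula and iterated integrals on loops,
arXiv:2612.37419.

\bibitem[HO]{HO}
M.~E.~Hoffman and Y.~Ohno,
Relations of multiple zeta values and their algebraic expression,
J. Algebra \textbf{262} (2003), 332--347.

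\bibitem[I]{I}
M.~Igarashi,
On generalizations of the sum formula for multiple zeta values,
arXiv:1110.4875.

\bibitem[L]{L}
Z.~Li,
Algebraic relations of interpolated multiple zeta values,
arXiv:1904.09887.

\bibitem[LQ]{LQ}
Z.~Li and C.~Qin,
Some relations of interpolated multiple zeta values,
arXiv:1608.04835.

\bibitem[OW]{OW}
Y.~Ohno and N.~Wakabayashi,
Cyclic sum of multiple zeta values,
Acta Arith. \textbf{123} (2006), 289--295.

\bibitem[OZ]{OZ}
Y.~Ohno and D.~Zagier,
Multiple zeta values of fixed weight, depth, and height,
Indag. Math. (N.S.) \textbf{12} (2001), 483--487.

\bibitem[S]{S}
S.~Seki, Connectors, arXiv:2006.09076.

\bibitem[SY]{SY}
S.~Seki and S.~Yamamoto,
A new proof of the duality of multiple zeta values and its generalizations,
Int. J. Number Theory \textbf{15} (2019), 1261--1265; arXiv:1806.04679.

\bibitem[TW]{TW}
T.~Tanaka and N.~Wakabayashi,
Kawashima's relations for interpolated multiple zeta values,
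J. Algebra \textbf{447} (2016), 424--431.

\bibitem[WZ]{WZ}
H.~S.~Wilf and D.~Zeilberger,
Rational functions certify combinatorial identities,
J. Amer. Math. Soc. \textbf{3} (1990), 147--158.

\bibitem[Y]{Y}
S.~Yamamoto,
Interpolation of multiple zeta and zeta-star values,
J. Algebra \textbf{385} (2013), 102--114; arXiv:1203.1118.

\end{thebibliography}

\end{document}
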